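\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pe}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ophi}{\overline{\phi}}
\newcommand{\eps}{\varepsilon}

\newtheorem{assu}{\sc Assumption}[section]
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{defi}[theo]{\sc Definition}
\newtheorem{rmq}[theo]{\sc Remark}

\title[A short proof of exponential convergence]{A short proof of exponential convergence to the stationary measure for 1D Lagrangian systems with random forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} We give an elementary, self-contained proof of Boritchev's theorem on exponential convergence to the stationary measure for
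$$
\phi_t+\phi_x^2/2=F^{\omega},\quad x \in S^1=\R/\Z.
$$
Kicked and white forces are treated together. We show directly that, over a fixed time and with probability bounded from below, the $L_1$ distance between the derivatives of two solutions loses a third of its value. Neither hyperbolicity nor exponential concentration of minimisers is used.

\tableofcontents

\section*{Abbreviations}

\begin{itemize}
\item 1d: one-dimensional
\item a.e.: almost everywhere
\item i.i.d.: independent and identically distributed
\end{itemize}

\section*{Introduction}

Let $F^{\omega}$ be a random potential on the circle, smooth in space and either kicked or white in time. The Lagrangian $v^2/2+F^{\omega}$ leads to the Hamilton-Jacobi equation
\begin{equation} \label{HJ}
\phi_t+\phi_x^2/2=F^{\omega},\quad x \in S^1=\R/\Z,
\end{equation}
and, for $u=\phi_x$, to the inviscid Burgers equation
\begin{equation} \label{Bur}
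u_t+uu_x=F^{\omega}_x.
\end{equation}
E, Khanin, Mazel and Sinai \cite{EKMS00} showed that (\ref{Bur}) has exactly one stationary measure when the force is white. Kicks and higher dimensions are treated in \cite{IK03,GIKP05}. Boritchev obtained an algebraic rate of convergence to this measure \cite{Bor13}, and then an exponential one \cite{Bor18}. The latter result settles the 1d inviscid part of a conjecture from \cite{GIKP05}, and it is the theorem we reprove here. We do not address the viscous part of that conjecture.

The proof in \cite{Bor18} is modelled on the deterministic one in \cite{ISM09}, and it imports two substantial results. One is the exponential shrinking of the set visited by the minimisers of a given solution, due to Boritchev and Khanin \cite[Theorem 2.1]{BK13}. The other is the exponential convergence of one-sided minimisers to each other \cite[Section 5]{EKMS00}. These give an estimate on $\phi$, from which an estimate on $u$ follows by the Gagliardo--Nirenberg inequality. Iturriaga, Khanin and Zhang \cite{IKZ} later proved almost sure exponential convergence for kicks in any dimension. Their argument is longer, and rests on the non-uniform hyperbolicity established in \cite{KZ17}.

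We use none of these results, and we never estimate the distance between two minimisers. Instead we follow a single number, the $L_1$ distance between two solutions of (\ref{Bur}). It is classical that this distance cannot grow \cite{Kru70}. Our main observation is a local form of this fact: \emph{if all minimisers start in an arc $I$, then the final distance is at most twice the part of the initial distance carried by $I$.} Among three disjoint arcs, one carries at most a third of the distance. With probability bounded from below, the force sends all minimisers through that arc, and the distance is then multiplied by at most $2/3$.

The closest earlier argument is that of \cite{BK13}. From it we take the three disjoint arcs and the idea of forcing the minimisers through one of them in order to gain a fixed factor. There the quantity which shrinks is the diameter of a set attached to one solution. The minimisers are steered by many kicks, at times chosen by the pigeonhole principle, and the white force needs a separate and longer proof. Here a single kick between two quiet periods is enough, and the same estimate covers the white force.

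Two other precedents should be mentioned. We prove the local contraction by following peaks and valleys backwards in time, a device familiar from lap-number arguments for parabolic equations \cite{Mat82}. For positive viscosity, exponential stability has been derived from a strict $L_1$ contraction in \cite{DS23}. That contraction comes from the Harnack inequality, which is not available for (\ref{Bur}).

\section{Notation and setting}

\subsection{Random setting}

Fix a smooth map $\bF=(F^1,\dots,F^N)$ from $S^1$ to $\R^N$ which is an \emph{embedding}: it is injective and $\bF'$ never vanishes. For $c \in \R^N$ put
$$
V_c(x)=c \cdot \bF(x).
$$
The force is $F^{\omega}=\partial_t V_{W(t)}$, where the process $W$ satisfies one of the following two assumptions. This is the setting of \cite{Bor18}.

\begin{assu}[kicked force] \label{kick}
We have $W(t)=\sum_{1 \leq k \leq t} c(k)$, where the vectors $c(k) \in \R^N$ are i.i.d. Their law $\lambda$ is absolutely continuous, has finite moments, and contains $0$ in its support.
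\end{assu}

\begin{assu}[white force] \label{white}
The process $W$ is a standard Wiener process in $\R^N$.
\end{assu}

Let $\Sigma$ be the support of $\lambda$ in the first case and $\R^N$ in the second. Thus $\Sigma$ contains $0$ and has positive Lebesgue measure. Let $(\F_t)$ be the filtration generated by $W$. The increments of $W$ after time $t$ are independent of $\F_t$, and their law is invariant under integer time shifts.

\subsection{Functional spaces}

For $1 \leq p \leq \infty$, we write $|\cdot|_p$ for the norm of $L_p(S^1)$, and $L_p$ for the subspace of functions with zero mean. For a Lipschitz function $f$ on $S^1$, the norm $|f'|_1$ is the total variation of $f$:
\begin{equation} \label{var}
|f'|_1=\sup \Big\{ \sum_{i=0}^{m-1} |f(x_{i+1})-f(x_i)| :\ x_0<\dots<x_m=x_0+1 \Big\}.
\end{equation}

\subsection{Agreements}

Functions on $S^1$ are viewed as $1$-periodic functions on $\R$, and curves are lifted to $\R$ when convenient. All curves are absolutely continuous. The letters $\phi,\ophi$ stand for two solutions of (\ref{HJ}) with the same force and with nonrandom continuous initial conditions, and $u=\phi_x$, $\ou=\ophi_x$. The constants $K,K',K_1$ depend only on $\bF$ and on the law of $W$.

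\section{Dynamical objects and stationary measure}

\subsection{Lagrangian formulation and minimisers}

The \emph{action} of a curve $\gamma$ on $[s,t]$ is
\begin{equation} \label{action}
A_{s,t}(\gamma)=V_{W(t)-W(s)}(\gamma(s))+\int_s^t \Big( \frac{\dot\gamma^2}{2}+\dot\gamma\, V'_{W(t)-W(\tau)}(\gamma) \Big) d\tau.
\end{equation}
This is $\int_s^t (\dot\gamma^2/2+F^{\omega})\,d\tau$ after an integration by parts. For kicks it equals
$$
\frac12\int_s^t \dot\gamma^2\, d\tau+\sum_{s<k \leq t} V_{c(k)}(\gamma(k)).
$$
For the white force it equals the action in \cite{Bor18}, which is written with the boundary term at $\gamma(t)$. Both identities, and the additivity $A_{r,t}=A_{r,s}+A_{s,t}$, follow from $\frac{d}{d\tau}V_c(\gamma)=\dot\gamma\, V_c'(\gamma)$.

\begin{defi}
The solution of (\ref{HJ}) with a continuous initial condition $\phi(0)$ is defined by taking $s=0$ in the formula
\begin{equation} \label{LO}
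\phi(t,x)=\min_{\gamma(t)=x} \big( \phi(s,\gamma(s))+A_{s,t}(\gamma) \big).
\end{equation}
By additivity, (\ref{LO}) then holds whenever $0 \leq s<t$. A curve attaining the minimum for some $x$ is called a \textbf{$\phi$-minimiser} on $[s,t]$.
\end{defi}

The minimum is attained by the usual compactness argument, since the action is coercive and weakly lower semicontinuous on $H^1$ curves with a given endpoint. For every curve $\gamma$ on $[s,t]$ we have
\begin{equation} \label{calib}
\phi(t,\gamma(t))-\phi(\tau,\gamma(\tau)) \leq A_{\tau,t}(\gamma),\qquad s \leq \tau \leq t.
\end{equation}
If $\gamma$ is a $\phi$-minimiser, then (\ref{calib}) is an equality for every $\tau$, because its sum with the analogous inequality on $[s,\tau]$ is an equality.

\subsection{Stationary measure}

Let $1 \leq p<\infty$. The solution of (\ref{Bur}) starting from $u^0 \in L_p$ is $u=\phi_x$, where $\phi(0)$ is a primitive of $u^0$. We write $S_t^*\mu$ for the law of $u(t)$ when $u^0$ has law $\mu$ and is independent of the force. The measure $\mu$ is \emph{stationary} if $S_t^*\mu=\mu$ for all $t \geq 0$ (integer $t$ in the kicked case).

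\begin{defi}
The Lipschitz-dual distance between Borel probability measures on $L_p$ is
$$
\Vert \mu_1-\mu_2 \Vert^*_{L(p)}=\sup_f \Big| \int f\, d\mu_1-\int f\, d\mu_2 \Big|,
$$
where $f: L_p \to \R$ ranges over the functions with $\sup|f|+\mathrm{Lip}(f) \leq 1$.
\end{defi}

\subsection{Main result and scheme of the proof}

The following is the main theorem of \cite{Bor18}, where $K'$ is allowed to depend on $p$. Exponential convergence to the stationary measure is the case when $\mu_2$ is stationary.

\begin{theo} \label{main}
Under Assumption~\ref{kick} or Assumption~\ref{white}, there are $K,K'>0$ such that for all $p \in [1,\infty)$ and all probability measures $\mu_1,\mu_2$ on $L_p$,
$$
\Vert S_t^*\mu_1-S_t^*\mu_2 \Vert^*_{L(p)} \leq K' \exp(-Kt/p),\qquad t \geq 0.
$$
\end{theo}

There are two key lemmas. The first holds for each realisation of the force.

\begin{lemm} \label{contract}
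For $1 \leq s<t$ we have
\begin{equation} \label{global}
|u(t)-\ou(t)|_1 \leq |u(s)-\ou(s)|_1.
\end{equation}
If all $\phi$-minimisers and all $\ophi$-minimisers on $[s,t]$ start in a closed arc $I \neq S^1$, then
\begin{equation} \label{local}
|u(t)-\ou(t)|_1 \leq 2 \int_I |u(s,x)-\ou(s,x)|\, dx.
\end{equation}
\end{lemm}

The second provides three disjoint arcs to which (\ref{local}) can be applied.

\begin{lemm} \label{steer}
There exist pairwise disjoint closed arcs $I_1,I_2,I_3$, a number $q>0$, times $t_n=t_0+nT$ with $t_0 \in (1,2)$ and $T$ a positive integer, and events $E_n^j$ $(n \geq 0,\ 0 \leq j \leq 3)$ with the following properties.

(i) The event $E_n^j$ depends only on the increments of $W$ on $[t_n,t_{n+1}]$, and $\Pe(E_n^j) \geq q$.

(ii) Let $j \in \{1,2,3\}$. On $E_n^0 \cap E_{n+1}^j$, for every solution $\phi$, all $\phi$-minimisers on $[t_{n+1},t_{n+2}]$ start in $I_j$.
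\end{lemm}

On $E_n^0$ the force is nearly zero, which makes every solution nearly constant. On $E_{n+1}^j$ the force is close to a single initial kick, by a potential whose minimum lies in $I_j$.

Together, the two lemmas give exponential decay of $\E|u(t)-\ou(t)|_1$. A standard bound on $|u(t)|_{\infty}$ makes this decay uniform in the initial conditions and extends it to $L_p$.

\section{Proof of Theorem~\ref{main}}

We begin with the bound on $|u(t)|_{\infty}$. Estimates of this kind are well known (see \cite{EKMS00}), and we include a proof for completeness.

\begin{lemm} \label{apriori}
For $t \geq 1$ the function $\phi(t)$ is Lipschitz. There is a constant $K_1 \geq 2$ such that $\E|u(t)|_{\infty} \leq K_1$ for all $t \geq 1$ and all initial conditions.
\end{lemm}

\textbf{Proof:} Let $M$ be the supremum of $|V'_{W(t)-W(\tau)}|_{\infty}+|V''_{W(t)-W(\tau)}|_{\infty}$ over $\tau \in [t-1,t]$. Then $\E M^2$ is bounded uniformly in $t$: in the kicked case only one kick is involved, and in the white case Doob's inequality applies.

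Let $\gamma$ be a $\phi$-minimiser on $[t-1,t]$ ending at $x$, and let $\ell=\int_{t-1}^t|\dot\gamma|\,d\tau$. Its endpoints can be joined on $S^1$ at a constant speed not exceeding $1/2$. Comparing the two actions and using $\ell^2 \leq \int \dot\gamma^2$, we get
$$
\ell^2/2-M\ell \leq 1/8+M/2,\quad \text{so that}\quad \ell \leq 2M+1/2.
$$
For $|h| \leq 1$, the curve $\gamma(\tau)+(\tau-t+1)h$ starts where $\gamma$ does and ends at $x+h$. By (\ref{action}) and (\ref{LO}),
$$
\phi(t,x+h)-\phi(t,x) \leq |h|\,(\ell+1/2+M+M\ell) \leq 2(1+M)^2|h|.
$$
As $x$ and $h$ are arbitrary, $\phi(t)$ is Lipschitz with constant $2(1+M)^2$. \qed

\bigskip

\textbf{Proof of Lemma~\ref{contract}:} Put $w=\phi-\ophi$. Along a $\phi$-minimiser $\gamma$ on $[s,t]$, relation (\ref{calib}) is an equality for $\phi$ and an inequality for $\ophi$. Subtracting, we get
\begin{equation} \label{mono}
w(\tau,\gamma(\tau)) \leq w(t,\gamma(t)),\qquad s \leq \tau \leq t.
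\end{equation}
Along a $\ophi$-minimiser the opposite inequality holds.

Consider one of the sums in (\ref{var}) for $f=w(t)$. Call it $Q$, and suppose that $Q>0$. If the value at some point lies weakly between the values at its two cyclic neighbours, deleting that point does not change $Q$. We may therefore assume that the points $x_i$ are alternately strict valleys and strict peaks of the cyclic sequence $w(t,x_i)$.

Choose curves $\gamma_i:[s,t] \to \R$ ending at $x_i$, with $\gamma_m=\gamma_0+1$, by taking a $\phi$-minimiser at each valley and a $\ophi$-minimiser at each peak. By (\ref{mono}), at earlier times the valleys are at least as low and the peaks at least as high:
\begin{equation} \label{gap}
|w(\tau,\gamma_{i+1}(\tau))-w(\tau,\gamma_i(\tau))| \geq |w(t,x_{i+1})-w(t,x_i)|>0
\end{equation}
for all $\tau \in [s,t]$. In particular $\gamma_i$ and $\gamma_{i+1}$ never meet. Hence the points $y_i=\gamma_i(s)$ satisfy $y_0<\dots<y_m=y_0+1$, and (\ref{gap}) gives
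\begin{equation} \label{back}
Q \leq \sum_{i=0}^{m-1}|w(s,y_{i+1})-w(s,y_i)|.
\end{equation}
The right-hand side is at most $|w_x(s)|_1$. Taking the supremum over $Q$ proves (\ref{global}).

Now suppose that all the $y_i$ lie in $I$ modulo $1$. After a cyclic relabelling, $y_0<\dots<y_{m-1}$ lie in a single lift of $I$. The first $m-1$ terms in (\ref{back}) then add up to at most $\int_I|w_x(s)|$. The last term equals $|w(s,y_0)-w(s,y_{m-1})|$, so it is also at most $\int_I|w_x(s)|$. This proves (\ref{local}). \qed

\bigskip

\textbf{Proof of Lemma~\ref{steer}:}

\emph{Step 1: the arcs.} This step is the separation property of \cite{BK13}, and the use of differentiability goes back to \cite{IK03}.

The function $\Phi(c)=\min V_c$ is concave on $\R^N$, hence differentiable a.e. Let $c$ be a point of differentiability and $z$ a minimum point of $V_c$. The linear function $c' \mapsto c' \cdot \bF(z)$ lies above $\Phi$ and touches it at $c$, so $\bF(z)=\nabla\Phi(c)$. Since $\bF$ is injective, $z=z(c)$ is unique. Moreover $c \cdot \bF'(z)=0$ and $\bF'(z) \neq 0$, so the vectors $c$ with a given value of $z(c)$ lie in a hyperplane.

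As $\Sigma$ has positive measure, it contains vectors $c^1,c^2,c^3$ for which the points $z_j=z(c^j)$ are defined and distinct. Take disjoint closed arcs $I_j$ of positive length centred at $z_j$. By compactness there is $\eps>0$ such that
\begin{equation} \label{well}
V_{c^j}(y)>V_{c^j}(z_j)+4\eps \quad \text{for } y \notin I_j,\quad j=1,2,3.
\end{equation}
We also put $c^0=0$.

\medskip

\emph{Step 2: the events.} Fix an integer $T \geq 1/\eps$, and $\delta \in (0,1)$ such that $\delta|V'_{c^j}|^2_{\infty}<\eps$ for all $j$. Put $t_n=2-\delta+nT$, and let $E_n^j$ be the event
\begin{equation} \label{event}
|V_{W(t_{n+1})-W(t_n)}-V_{c^j}|_{\infty}+\frac12\int_{t_n}^{t_{n+1}}|V'_{W(t_{n+1})-W(\tau)}|^2_{\infty}\,d\tau<\frac{\eps}{2}.
\end{equation}
Its probability does not depend on $n$, so for (i) it suffices to show that $\Pe(E_0^j)>0$.

The left-hand side of (\ref{event}) is continuous in the path $W-W(t_0)$ on $[t_0,t_1]$, for the uniform norm. It is at most $\delta|V'_{c^j}|_{\infty}^2/2<\eps/2$ for any path which stays in the segment from $0$ to $c^j$ and equals $c^j$ on $[2,t_1]$. It remains to find such a path all of whose neighbourhoods have positive probability. For kicks, take $c(2)=c^j$ and $c(k)=0$ for $2<k \leq T+1$; these values belong to the support of $\lambda$. For the white force, take the path which is linear on $[t_0,2]$, and use the fact that the Wiener measure has full support among continuous paths starting at $0$.

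\medskip

\emph{Step 3: the minimisers.} Let $a_n(y,x)$ be the least action on $[t_n,t_{n+1}]$ of a curve on $S^1$ going from $y$ to $x$. For real numbers $v,g$ we have
$$
-g^2/2 \leq v^2/2+vg \leq v^2+g^2/2.
$$
Apply this to the integrand in (\ref{action}). Use the lower bound for an arbitrary curve, and the upper bound for a shortest constant-speed curve, which has $\int \dot\gamma^2 \leq 1/(4T) \leq \eps/4$. It follows that on $E_n^j$,
\begin{equation} \label{kernel}
|a_n(y,x)-V_{c^j}(y)| \leq \eps \quad \text{for all } x,y \in S^1.
\end{equation}

Suppose that $E_n^0 \cap E_{n+1}^j$ occurs. Since $V_{c^0}=0$, (\ref{LO}) and (\ref{kernel}) show that $\phi(t_{n+1})$ is everywhere within $\eps$ of the constant $\min\phi(t_n)$. If a $\phi$-minimiser on $[t_{n+1},t_{n+2}]$ goes from $y$ to $x$, then
$$
\phi(t_{n+1},y)+a_{n+1}(y,x) \leq \phi(t_{n+1},z_j)+a_{n+1}(z_j,x).
$$
Applying (\ref{kernel}) to $a_{n+1}$, we get $V_{c^j}(y) \leq V_{c^j}(z_j)+4\eps$. By (\ref{well}), $y \in I_j$, which proves (ii). \qed

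\bigskip

\textbf{Proof of Theorem~\ref{main}:} Fix initial conditions $u^0,\ou^0 \in L_p$ and put
$$
D(t)=|u(t)-\ou(t)|_1.
$$
By (\ref{global}), $D$ is nonincreasing on $[1,\infty)$. Fix $n \geq 0$. Since the three arcs are disjoint, there is a smallest index $J \in \{1,2,3\}$ such that
$$
\int_{I_J}|u(t_{n+1},x)-\ou(t_{n+1},x)|\,dx \leq D(t_{n+1})/3.
$$
On the event $B=E_n^0 \cap E_{n+1}^J$, Lemma~\ref{steer}~(ii) and (\ref{local}) give
$$
D(t_{n+2}) \leq \tfrac23 D(t_{n+1}) \leq \tfrac23 D(t_n).
$$
Both $J$ and $E_n^0$ are $\F_{t_{n+1}}$-measurable, while each $E_{n+1}^j$ is independent of $\F_{t_{n+1}}$. Therefore
$$
\Pe(B \mid \F_{t_n}) \geq q\, \Pe(E_n^0 \mid \F_{t_n}) \geq q^2,
$$
and, since $D(t_n)$ is $\F_{t_n}$-measurable,
$$
\E D(t_{n+2}) \leq \E\big[(1-\mathbf{1}_B/3)\,D(t_n)\big] \leq (1-q^2/3)\,\E D(t_n).
$$
Put $K=q^2/(6T)$. We iterate this inequality, and use the monotonicity of $D$ and the bound $\E D(1) \leq 2K_1$ from Lemma~\ref{apriori}. This yields
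$$
\E D(t) \leq 2K_1 e^{-K(t-2-2T)} \leq 4K_1e^{-Kt},\qquad t \geq 1.
$$
Since $|v|_p \leq |v|_1^{1/p}|v|_{\infty}^{1-1/p}$, H\"older's inequality and Lemma~\ref{apriori} give
\begin{equation} \label{final}
\E|u(t)-\ou(t)|_p \leq (\E D(t))^{1/p}(2K_1)^{1-1/p} \leq 4K_1e^{-Kt/p},\qquad t \geq 1.
\end{equation}

If $\mathrm{Lip}(f) \leq 1$, then $|\E f(u(t))-\E f(\ou(t))|$ is at most the left-hand side of (\ref{final}). Integrating in $(u^0,\ou^0)$ with respect to $\mu_1 \otimes \mu_2$ proves the theorem for $t \geq 1$, with $K'=4K_1$. For $t<1$ the estimate holds because the Lipschitz-dual distance never exceeds $2$. \qed

\begin{rmq}
The embedding condition and the absolute continuity of $\lambda$ were used only to obtain (\ref{well}). Of the moments of $\lambda$, only the second was needed.
\end{rmq}

\begin{rmq}
As in \cite{Bor18}, the mean of the solutions of (\ref{Bur}) may be any fixed $b \in \R$, with constants depending on $b$. One works with the periodic function $\phi-bx$, replaces $\dot\gamma^2/2$ by $(\dot\gamma-b)^2/2$ in (\ref{action}), and measures speeds by $|\dot\gamma-b|$. In terms of $\dot\gamma-b$, the integrand gains the term $b\,V'_{W(t)-W(\tau)}(\gamma)$. In Lemma~\ref{apriori} this only changes the constant. In (\ref{event}) one adds $|b|\int_{t_n}^{t_{n+1}}|V'_{W(t_{n+1})-W(\tau)}|_{\infty}\,d\tau$ to the left-hand side and takes $\delta$ smaller. The rest of the proof is unchanged.
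\end{rmq}

\end{document}
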